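\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\upO}{O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Skew}{Skew}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
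\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakq}{\mathfrak{q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Exceptional theta correspondences via test functions\\ at the trace zero cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Frahm and Labriet decomposed the minimal representation of the conformal group of a split simple Jordan algebra under the dual pair formed by the automorphism group and a group of type $A_1$. We give a shorter proof of their theorem. The lift of the continuous spectrum is read off from a bump function at a rank one element of trace zero, by the same argument over $\RR$ and $\CC$. The proof needs neither a formula for the Bessel operator in polar coordinates nor any branching law for $K$-types.
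\end{abstract}

\section*{Introduction}

An exceptional theta correspondence matches representations of the two members of a dual pair by restricting a minimal representation of the ambient group. Such a restriction is hard to decompose when both members are non-compact. Frahm and Labriet~\cite{FL26} did this for a family of dual pairs attached to Jordan algebras, which includes the split and the complex form of $F_4\times\PGL(2)\subseteq E_7$. In this paper we give a simpler proof of their result.

\paragraph{Statement of the results.}
Let $V$ be one of the split simple Jordan algebras over $\FF=\RR$ or $\CC$ in Section~\ref{sec:Table}, with rank $r\geq2$ and Peirce constant $d$. It is Euclidean, non-Euclidean or complex, where the first two terms always refer to real algebras. Let $\calG$ be the identity component of the conformal group, with $-\id_V$ adjoined if $V$ is non-Euclidean. The subgroup $G=\calG\cap\Aut(V)$ commutes with the group $G'$ of fractional linear transformations of $V$ with scalar coefficients. Here $G'=\PSL(2,\RR)$ if $V$ is Euclidean and $G'=\PGL(2,\FF)$ otherwise.

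The minimal representation $\Pi$ gives a representation of $G\times\widetilde{G'}$, where $\widetilde{G'}$ is a finite cover of $G'$, equal to $G'$ unless $V$ is Euclidean (see Section~\ref{sec:Model}). Let $X$ be the $G$-orbit of a primitive idempotent, called $\calO_G$ in \cite{FL26}. The next two statements are \cite[Theorems A and B]{FL26}.

\begin{thmalph}[see Theorem~\ref{thm:Abstract} and Section~\ref{sec:Explicit}]\label{thmA}
Write $L^2(X)\simeq\int^\oplus_{\widehat G}\pi\,d\mu(\pi)$ for the Plancherel decomposition of $X$. There are irreducible unitary representations $\theta(\pi)$ of $\widetilde{G'}$ such that
$$ \Pi|_{G\times\widetilde{G'}}\simeq\int^\oplus_{\widehat G}\pi\boxtimes\theta(\pi)\,d\mu(\pi), $$
and $\theta$ is injective outside a null set.
\end{thmalph}

The representations in the second statement are defined in Sections~\ref{sec:Plancherel} and \ref{sec:PGL2}. Formulas for the continuous spectrum hold for almost every $\lambda$.

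\begin{thmalph}[see Fact~\ref{fact:Plancherel} and Theorems~\ref{thm:Continuous}, \ref{thm:Discrete} and \ref{thm:Euclidean}]\label{thmB}
\leavevmode
\begin{enumerate}[(1)]
\item For Euclidean $V$,
$$ L^2(X)\simeq\widehat{\bigoplus_{k\in2\ZZ_{\geq0}}}\pi_{k\beta} \qquad\text{and}\qquad \theta(\pi_{k\beta})=\tau^{\textup{hds}}_{k+\frac{rd}{2}}. $$
\item For non-Euclidean $V$,
\begin{gather*}
L^2(X)\simeq\bigoplus_{m\in\ZZ/2\ZZ}\int^\oplus_{i\RR_+}\pi_{m,\lambda}\,d\lambda\ \oplus\widehat{\bigoplus_{k+\frac{rd}{2}\in2\ZZ_{>0}}}A_\frakq(k\beta),\\
\theta(\pi_{m,\lambda})=\tau_{m,\lambda/2},\qquad\theta(A_\frakq(k\beta))=\tau^{\textup{ds}}_{k+\frac{rd}{2}}.
\end{gather*}
For $G'=\SO(2,1)\subseteq\SO(p+1,q+1)$ with $p-q\equiv2\pmod4$, the lift $\tau_{m,\lambda/2}$ has to be replaced by $\tau_{m+1,\lambda/2}$.
\item For complex $V$,
$$ L^2(X)\simeq\widehat{\bigoplus_{m\in\ZZ}}\int^\oplus_{i\RR_+}\pi_{m,\lambda}\,d\lambda \qquad\text{and}\qquad \theta(\pi_{m,\lambda})=\tau_{m,\lambda/2}. $$
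\end{enumerate}
\end{thmalph}

\paragraph{Method of proof.}
The representation $\Pi$ lives on $L^2(\calO)$, where $\calO$ is the cone of rank one elements. As in \cite{FL26}, we write $x\in\calO$ as $tz$ with $t=\tr x$ and $z\in X$. This realizes $\theta(\pi)$ in its Kirillov model, on functions of $t$.

These coordinates miss the null set $\{\tr x=0\}$, and we use this set to identify $\theta(\pi)$. A bump function at a point of trace zero is a smooth vector of $\Pi$. If $\pi$ is induced from a character $\chi$ of $\FF^\times$, the $\pi$-component of the bump function yields a smooth vector of $\theta(\pi)$ of the form
$$ |t|_\FF^{1/2}\chi(t)h(t),\qquad h\in C_c^\infty(\FF),\quad h(0)\neq0. $$
This follows from the homogeneity of the Poisson kernel alone. The only representation of $\PGL(2,\FF)$ with such a smooth vector is the one induced from $\chi$ (Proposition~\ref{prop:Kirillov}). This settles the continuous spectrum, including the sign character over $\RR$.

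In \cite{FL26} the same conclusion is reached by computing the real and complex Bessel operators in the coordinates $(t,z)$ and comparing them with the Lie algebra action in the Kirillov model. The sign is then found from branching laws for $K$-types, separately for $r=2$ and $r>2$, followed by an analyticity argument. None of these steps is needed here. We use the Bessel operator only for the discrete spectrum, where we apply it to constants, to a linear function and, for Euclidean $V$, to explicit lowest weight vectors.

We rely on the same three external results as \cite{FL26}: the $L^2$-model, the Plancherel formula for $X$, and the unitary dual of $\PGL(2,\FF)$. They are stated as Facts~\ref{fact:Model}, \ref{fact:Plancherel} and \ref{fact:Dual}. No result of \cite{FL26} is assumed.

\paragraph{Relation to other work.}
The factorization of $L^2(\calO)$, the Casimir relation \eqref{eq:Casimir} and the count of discrete series parameters in Section~\ref{sec:Plancherel} all appear in \cite{FL26}. The link between theta correspondences and $L^2$-spaces of rank one goes back to Howe~\cite{How79}. It was extended to exceptional groups, including $F_4/\mathrm{Spin}(9)$, by Gan--Gomez~\cite{GG14}. For correspondences of infinitesimal characters in general, see Li~\cite{Li99}. The Euclidean case is essentially classical \cite{GS98,KV78}, and our treatment of it is the usual one by harmonic polynomials.

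Our argument combines two known ideas. The behaviour of a Kirillov model at $t=0$ reveals the inducing character \cite{JL70}. Over $p$-adic fields, Jacquet modules of minimal representations are computed on the rank one elements of trace zero \cite{KS23,Sav94}. We use these ideas inside the archimedean direct integral.

Recently Savin~\cite{Sav26} studied Howe duality for Harish-Chandra modules for the pair $F_{4(4)}\times\PGL(2,\RR)$. That work uses Theorems~\ref{thmA} and \ref{thmB} to identify the lifts of the discrete series.

\section{The minimal representation and the dual pair}

We fix notation, recall the $L^2$-model, and observe that test functions are smooth vectors.

\subsection{Jordan algebras}

Our references are \cite{FK94} and \cite[Section 1]{HKM14}. Let $e$ be the unit of $V$, $\tr:V\to\FF$ the Jordan trace, and $\langle x,y\rangle=\tr(xy)$. We write $L(x)$ for multiplication by $x$ and put $Q(x)=2L(x)^2-L(x^2)$. Throughout,
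$$ \rho=\tfrac{rd}{2}-1,\qquad\delta=\dim_\RR\FF,\qquad|t|_\FF=|t|^\delta,\qquad d^\times t=|t|_\FF^{-1}dt. $$

Fix a Cartan involution $\vartheta$ of $V$, with eigenspaces $V^\pm$ and norm $\|x\|^2=\Re\langle x,\vartheta x\rangle$. Its centralizer $K$ in $G$ is a maximal compact subgroup. The subalgebra $V^+$ is simple and Euclidean. Choose a Jordan frame $c=c_1,\ldots,c_r$ in $V^+$. Its Peirce spaces in $V$ satisfy $V_{ii}=\FF c_i$ and $\dim_\FF V_{ij}=d$ for $i\neq j$. For $x,x'\in V_{12}$ and $j\geq3$, the operator $L(x)$ maps each of $V_{1j},V_{2j}$ into the other, and
\begin{equation}\label{eq:Peirce}
xx'=\tfrac12\langle x,x'\rangle(c_1+c_2),\qquad L(x)^2=\tfrac18\langle x,x\rangle\ \text{ on }V_{1j}\oplus V_{2j}.
\end{equation}
For an idempotent $z$, the $\lambda$-eigenspace of $L(z)$ is denoted by $V(z,\lambda)$.

If $w^2=e$, then $Q(w)$ is an automorphism, and it lies in $G$. Indeed, Hua's identity gives $Q(w)=(n_w\iota)^3$, where $n_w(x)=x+w$ and $\iota(x)=-x^{-1}$ belong to $\calG$.

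The orbit $\calO$ of $c$ under the connected structure group consists of all $x\neq0$ with $Q(x)=\langle x,\cdot\,\rangle x$, subject to $\tr x>0$ if $V$ is Euclidean. It carries a smooth positive $G$-invariant measure with $d(tx)=|t|_\FF^{\rho+1}dx$.

\subsection{The $L^2$-model}\label{sec:Model}

Let $E,F,H$ be the standard basis of $\mathfrak{sl}(2,\FF)$, let $P'\subseteq G'$ be the lower triangular subgroup, and let $\calE$ be the Euler operator on $V$.

\begin{fact}[{see \cite{HKM14}, and \cite[Section 2.3]{KM11} for $\RR^{p,q}$}]\label{fact:Model}
A finite cover of the connected conformal group $\Co(V)_0$ has an irreducible unitary representation $\Pi$ on $L^2(\calO)$ with the following properties.
\begin{enumerate}[(1)]
\item The Lie algebra acts on $C^\infty(\calO)$ by formally skew-adjoint differential operators, whose complex span contains all multiplications by linear functions. The Harish-Chandra module of $\Pi$ is the submodule generated by a function of $\|x\|$. For Euclidean $V$ this function is $e^{-\tr x}$.
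\item The identity components of $G$ and $P'$ act by
\begin{equation}\label{eq:Action}
\Pi(g)f(x)=f(g^{-1}x),\qquad\Pi\begin{pmatrix}1&0\\b&a\end{pmatrix}f(x)=e^{-i\Re(b\tr x)}|a|_\FF^{\frac{\rho+1}{2}}f(ax).
\end{equation}
\item For $\FF=\RR$, the elements $F,H,E$ act by $-i\tr x$, $-(2\calE+\rho+1)$, $-i\calB$. Here
$$ \calB=\sum_{j,l}\langle x,\widehat e_j\widehat e_l\rangle\,\partial_{e_j}\partial_{e_l}+\tfrac d2\,\partial_e $$
for dual bases $(e_j),(\widehat e_j)$ of $V$. This Bessel operator is tangential to $\calO$.
\item If $V$ is complex, or non-Euclidean with $r>2$, then $\Pi$ is spherical and descends to $\Co(V)_0$. For non-Euclidean $V=\RR^{p,q}$ it extends to $\upO(p+1,q+1)$. There $\diag(1,g,1)$ acts by $f\mapsto f\circ g^{-1}$ for $g\in\upO(p,q)$, and $-I$ acts by $(-1)^{(p-q)/2}$.
\end{enumerate}
\end{fact}

It remains to fix the action of the other components. Let $g\in K$, or let $g=-\id_V$ with $V$ non-Euclidean. The operator $f\mapsto f\circ g^{-1}$ fixes the generator in (1) and transforms the differential operators by $\Ad(g)$. It therefore implements $g$ in $\Pi$, and only a scalar is left to choose. Following \cite{FL26}, we let all of $G$ act by \eqref{eq:Action}. For non-Euclidean $V$, the element $-\id_V=\diag(1,-1)\in G'$ acts by $f(x)\mapsto\varepsilon f(-x)$, with $\varepsilon=1$ if $r>2$. For $V=\RR^{p,q}$ one takes $G\times G'=\SO(p-1,q)\times\SO(2,1)$. The element of $\SO(2,1)$ above $-\id_V$ is $-\diag(1,-I,1)$, so $\varepsilon=(-1)^{(p-q)/2}$ by (4).

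\begin{remark}\label{rem:Sign}
Changing $\varepsilon$ twists the action of $\PGL(2,\RR)$ by $\sgn\circ\det$. This twist exchanges $\tau_{0,\nu}$ and $\tau_{1,\nu}$ and fixes the discrete series. Since $\varepsilon=-1$ exactly in the exceptional case of Theorem~\ref{thmB}\,(2), it suffices to prove that theorem for $\varepsilon=1$ and without the exception. \emph{From now on $\varepsilon=1$}, so \eqref{eq:Action} holds on all of $G\times P'$. (In \cite{FL26} the element $-\id_V$ is introduced with $\varepsilon=1$, but the rank two case is computed in $\SO(2,1)$. The exception belongs to the latter choice.)
\end{remark}

\begin{lemma}\label{lem:Smooth}
Every $f\in C_c^\infty(\calO)$ is a smooth vector of $\Pi$, and the derived representation acts on it by the above differential operators.
\end{lemma}

\begin{proof}
Let $W$ be the Harish-Chandra module and $Z$ one of these operators. Then $(f,Zw)=-(Zf,w)$ for all $w\in W$. Being a dense invariant space of analytic vectors, $W$ is a core for the corresponding skew-adjoint generator. Hence $f$ lies in the domain of this generator and is mapped to $Zf\in C_c^\infty(\calO)$. Now iterate.
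\end{proof}

\section{The symmetric space $X$}

In this section we identify $X$ with the trace one slice of $\calO$ and collect the data that enter its Plancherel formula.

\subsection{Structure of $X$}

The tangent space of $\calO$ at $x$ contains $L(V)x$, and $\tr(L(w)x)=\langle w,x\rangle$. So $\tr:\calO\to\FF$ is a submersion. Put $X=\{z\in\calO:\tr z=1\}$, a closed submanifold of $V$. By homogeneity,
\begin{equation}\label{eq:Polar}
\int_\calO f(x)\,dx=\int_{\FF^\times}\int_Xf(tz)\,dz\,|t|_\FF^{\rho}\,dt
\end{equation}
for a $G$-invariant measure $dz$ on $X$. Here and below, $\FF^\times$ means $\RR_+$ if $V$ is Euclidean.

\begin{lemma}\label{lem:Symmetric}
The identity component $G_0$ is transitive on $X$, and $X=G/G_c$ is a symmetric space for the involution $\sigma$ given by conjugation with $Q(e-2c)$. Moreover,
$$ \frakg^{-\sigma}=\{D_w:w\in V(c,\tfrac12)\},\qquad\text{where }D_w=4[L(w),L(c)]. $$
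\end{lemma}

\begin{proof}
Every $z\in X$ satisfies $z^2=Q(z)e=z$ and $V(z,1)=Q(z)V=\FF z$, so it is a primitive idempotent. Differentiating $z^2=z$ gives $T_zX\subseteq V(z,\frac12)$. For $w\in V(z,\frac12)$ the derivation $4[L(w),L(z)]$ maps $z$ to $w$. Hence every $G_0$-orbit in $X$ is open, and therefore also closed.

In such an orbit take a point $z$ of minimal norm, in the manner of Kempf and Ness. Then $\langle\vartheta z,V(z,\frac12)\rangle=0$, so $\vartheta z=az+z_0$ with $z_0\in V(z,0)$ and $\Re a=\|z\|^2>0$. Since $\vartheta z$ is a primitive idempotent, $a=1$ and $z_0=0$. Thus $z\in V^+$. The primitive idempotents of $V^+$ are conjugate under the group generated by its inner derivations \cite[Section IV.2]{FK94}, and these derivations extend to $V$. So $z\in G_0c$.

Finally, $Q(e-2c)$ commutes with $G_c$ and equals $-1$ on $V(c,\frac12)$, so $\sigma D_w=-D_w$. As $D_wc=w$, the $D_w$ form a complement to the Lie algebra of $G_c$.
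\end{proof}

Let $u\in V_{12}$ satisfy $u^2=-(c_1+c_2)$. For real $V$ we also allow $u\in(V_{12})_\CC$ and then work in $V_\CC$. The elements $y_\pm=c_1-c_2\pm u$ have trace zero and satisfy
\begin{equation}\label{eq:y}
y_\pm^2=0,\qquad\langle c,y_+\rangle=1,\qquad\langle y_-,y_+\rangle=4,\qquad4c=y_++y_-+y_+y_-.
\end{equation}
Also $D_u=[L(y_+),L(y_-)]$, because $L(u)$ commutes with $L(u^2)$.

\begin{lemma}\label{lem:RankOne}
The derivation $D_u$ is diagonalizable with eigenvalues in $\{0,\pm1,\pm2\}$, and $y_\pm$ spans its $(\pm2)$-eigenspace. An automorphism commuting with $D_u$ multiplies $y_\pm$ by $a^{\pm1}$ for some scalar $a$, and it fixes $c$ if and only if $a=1$. The space $X$ has rank one over $\FF$.
\end{lemma}

\begin{proof}
We have $D_uc_1=-D_uc_2=u$ and $D_uu=2(c_1-c_2)$, so $D_uy_\pm=\pm2y_\pm$. For $j\geq3$, $D_u$ equals $2L(u)$ on $V_{1j}$ and $-2L(u)$ on $V_{2j}$, so $D_u^2=1$ there by \eqref{eq:Peirce}. It vanishes on $c_1+c_2$, on $V_{12}\cap u^\perp$, and on $V_{ij}$ for $i,j\geq3$. This proves the first claim. The second follows from it and the last two identities in \eqref{eq:y}. Consequently, an element of $\frakg^{-\sigma}$ commuting with $D_u$ kills $c$ after a multiple of $D_u$ is subtracted, and so it is a multiple of $D_u$.
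\end{proof}

We use two choices of $u$.

\emph{The compact choice.} For real $V$, take $v\in V_{12}\cap V^+$ with $v^2=c_1+c_2$ and let $u=iv$. Put $T_0=D_v$ and define $\beta\in(\CC T_0)^*$ by $\beta(iT_0)=1$. Let $\frakq\subseteq\frakg_\CC$ be the sum of the non-negative eigenspaces of $\ad(iT_0)$. By Lemma~\ref{lem:RankOne}, $y_+$ is a highest weight vector of weight $2\beta$, and
\begin{equation}\label{eq:Period}
\exp(sT_0)\in G_c\quad\Longleftrightarrow\quad s\in\pi\ZZ.
\end{equation}
For Euclidean $V$, the space $X$ is the sphere or projective space listed in Section~\ref{sec:Table}. With closed geodesics of length $\pi$, its roots $\beta$ and $2\beta$ have the classical multiplicities $(r-2)d$ and $d-1$. Their half sum is $\rho\beta$. By complexification, the eigenvalues $1$ and $2$ of $\ad D_u$ have these multiplicities for every $V$ and $u$.

\emph{The split choice.} For non-Euclidean or complex $V$, take $u\in V_{12}\cap V^-$ and put $H_0=D_u$. Let $P=Z_G(H_0)N$ be the parabolic subgroup for which $N$ corresponds to the positive eigenvalues of $\ad H_0$. By Lemma~\ref{lem:RankOne} it acts on $y_+$ by a character $a:P\to\FF^\times$, and $a(\exp sH_0)=e^{2s}$.

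\begin{lemma}\label{lem:Parabolic}
For the split choice, $y_-\in\calO$, the character $a$ induces an isomorphism $Z_G(H_0)/Z_{G_c}(H_0)\simeq\FF^\times$, and $G_cP$ is open and dense in $G$.
\end{lemma}

\begin{proof}
The element $\frac14y_-=\lim_{s\to\infty}e^{-2s}\exp(-sH_0)c$ is non-zero and of rank one. The kernel of $a$ on $Z_G(H_0)$ is given by Lemma~\ref{lem:RankOne}, and the image contains $\exp(\FF)$. For $\FF=\RR$, the element $w=v+c_3+\cdots+c_r$ satisfies $w^2=e$ and $wy_\pm=0$. So $Q(w)y_\pm=-y_\pm$, which shows that $Q(w)\in Z_G(H_0)$ and $a(Q(w))=-1$. Finally, $Q(e-2c)\in K\cap G_c$ sends $H_0$ to $-H_0$. The Weyl group of $\RR H_0$ is thus realized in $K\cap G_c$, which is the criterion for $G_cP$ to be the only open double coset, and hence dense \cite[Section 8]{vdB05}.
\end{proof}

\subsection{The Plancherel formula}\label{sec:Plancherel}

For real $V$, let $\pi_{k\beta}$ be the irreducible finite-dimensional representation of highest weight $k\beta$, and let $A_\frakq(k\beta)$ be Zuckerman's derived functor module.

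Now let $V$ be non-Euclidean or complex, and make the split choice. The characters of $\FF^\times$ are $\chi_{m,\nu}(t)=|t|^\nu(t/|t|)^m$, where $\nu\in\CC$ and $m$ lies in $\ZZ/2\ZZ$ for $\FF=\RR$ and in $\ZZ$ for $\FF=\CC$. Let $\Lambda$ be the set of those with $\nu\in i\RR_+$, and put
$$ j_\chi(t)=\chi(t)^{-1}|t|_\FF^{-\rho/2}. $$
The representation $\pi_\chi=\Ind_P^G(\chi\circ a)$ consists of the functions on $G$ with $\phi(gp)=j_\chi(a(p))\phi(g)$ for $p\in P$, with the norm of $L^2(K)$. For $\chi=\chi_{m,\lambda/2}$ it is the representation $\pi_{m,\lambda}$ of Theorem~\ref{thmB}. The Fourier transform of $\varphi\in C_c^\infty(X)$ is the element of $\pi_\chi$ given by
\begin{equation}\label{eq:Fourier}
\calF_\chi\varphi(g)=\int_X\varphi(z)\,j_\chi(\langle z,gy_+\rangle)\,dz
\end{equation}
for $\Re\nu\ll0$, and by meromorphic continuation in general. If $\langle\,\cdot\,,gy_+\rangle$ has no zero on $\supp\varphi$, the integral is entire in $\nu$, so \eqref{eq:Fourier} remains valid at this $g$.

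\begin{fact}\label{fact:Plancherel}
Let $L^2_{\textup d}(X)$ be the closed span of the irreducible subrepresentations of $L^2(X)$.
\begin{enumerate}[(1)]
\item For Euclidean $V$, $L^2(X)$ is the sum of the $\pi_{k\beta}$ with $k\in2\ZZ_{\geq0}$.
\item For the other $V$, there is a measure $\mu$ on $\Lambda$, equivalent to Lebesgue measure, such that $(\calF_\chi)_\chi$ extends to a $G$-map $L^2(X)\to\int_\Lambda^\oplus\pi_\chi\,d\mu(\chi)$ which is zero on $L^2_{\textup d}(X)$ and a unitary isomorphism on its orthogonal complement. Outside a null set, the $\pi_\chi$ are irreducible and pairwise inequivalent.
\item For complex $V$, $L^2_{\textup d}(X)=0$. For non-Euclidean $V$, it is the sum of the irreducible representations $A_\frakq(k\beta)$ with $k+\frac{rd}{2}\in2\ZZ_{>0}$.
\end{enumerate}
\end{fact}

We explain how this form is obtained from the literature. Part (1) is the Cartan--Helgason theorem \cite[Chapter V]{Hel84} together with \eqref{eq:Period}.

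Part (2) is \cite[Sections 8 and 10]{vdB05} for a space of split rank one with a single open double coset. In that situation the continuous spectrum is induced from $L^2(Z_G(H_0)/Z_{G_c}(H_0))$, with the parameter restricted to a half-line. By Lemma~\ref{lem:Parabolic} this gives each $\chi\in\Lambda$ once. Up to a non-zero meromorphic factor, which we absorb into $\mu$, the Fourier transform is defined by the $G_c$-fixed vector that for $\Re\nu\ll0$ is a continuous function with value $1$ at the identity. Since $G_cP$ is dense, this function is $g\mapsto j_\chi(\langle c,gy_+\rangle)$.

Part (3) is the description of the discrete series in \cite{FJ80,OM84,Vog88}. For complex $V$ the rank condition fails, because $X$ has rank two over $\RR$ and $Kc$ has rank one. For non-Euclidean $V$ with $r>2$, the space $Kc$ is the analogue of $X$ for $V^+$, whose Peirce constant is $d/2$. The half sum of the positive compact roots is therefore $\rho_c\beta$ with $\rho_c=\frac{rd}{4}-1>0$. The discrete series consists of the $A_\frakq(k\beta)$ with $k+\rho>0$ for which the weight
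$$ (k+2\rho-2\rho_c)\beta=(k+\tfrac{rd}{2})\beta $$
is trivial on $\exp(\RR T_0)\cap G_c$. Each is irreducible and occurs once, and it is non-zero because this weight is dominant. By \eqref{eq:Period} the conditions amount to $k+\frac{rd}{2}\in2\ZZ_{>0}$. For $r=2$, the space $X$ is a hyperboloid, whose discrete series are the $A_\frakq(k\beta)$ with $k$ even and $k+\rho>0$ (see \cite{Str73} and \cite[Section 5]{KO03}). This is the same condition, since $d$ is even.

These references assume that $G$ acts on $\frakg_\CC$ by inner automorphisms. That fails only if $G$ is $\upO(2n)$ or $\upO(2n,\CC)$, possibly modulo its center. For $n>1$ one applies them to $G_0$, which is transitive on $X$ and on $G/P$, and the resulting decomposition is $G$-equivariant. For $n=1$, Fact~\ref{fact:Plancherel} is Fourier analysis on the circle or on $\CC^\times$.

\section{Theta correspondence and Kirillov models}

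In this section we show that a principal series of $\PGL(2,\FF)$ can be recognized from one smooth vector in its Kirillov model. We then realize each $\theta(\pi)$ in this model.

\subsection{Representations of $\PGL(2,\FF)$}\label{sec:PGL2}

Let $\tau_\chi$ be the representation of $\PGL(2,\FF)$ obtained by normalized induction from $\left(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\right)\mapsto\chi(a)$. We write $\tau_{m,\nu}$ if $\chi=\chi_{m,\nu}$. We use the Casimir element
$$ \Omega=(H+1)^2+4FE. $$
For $\FF=\CC$, we let $E,F,H$ act through the complex linear part of the derived representation.

\begin{fact}[{see \cite[Chapters II and XVI]{Kna86}}]\label{fact:Dual}
An infinite-dimensional irreducible unitary representation of $\PGL(2,\FF)$ is one of the following:
\begin{itemize}
\item a principal series $\tau_{m,\nu}$ with $\nu\in i\RR$;
\item a complementary series $\tau_{m,\nu}$ with $0<\nu<\frac\delta2$, where $m=0$ if $\FF=\CC$;
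\item for $\FF=\RR$, a discrete series $\tau^{\textup{ds}}_\ell$ with $\ell\in2\ZZ_{>0}$.
\end{itemize}
One has $\tau_\chi\simeq\tau_{\chi^{-1}}$ for unitary $\chi$. The element $\Omega$ acts on $\tau_{m,\nu}$ by $4\nu^2$ if $\FF=\RR$ and by $(\nu+m)^2$ if $\FF=\CC$. It acts on $\tau_\ell^{\textup{ds}}$ by $(\ell-1)^2$.
\end{fact}

In particular, the value of $\Omega$ determines such a representation, up to a twist by $\sgn\circ\det$ if $\FF=\RR$.

For a cover of $\PSL(2,\RR)$, we denote by $\tau_\ell^{\textup{hds}}$ the irreducible unitary representation of lowest weight $\ell$ with respect to $i(F-E)$. It is a holomorphic discrete series for $\ell>1$ and a limit of such for $\ell=1$. The value $\ell=1$ occurs in Theorem~\ref{thmB} only for $V=\RR^{1,2}$ and $k=0$.

The group $P'$ acts on $L^2(\FF^\times,d^\times t)$ by
$$ \kappa\begin{pmatrix}1&0\\b&a\end{pmatrix}\eta(t)=e^{-i\Re(bt)}\eta(at). $$
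An operator commuting with $\kappa$ is multiplication by a dilation invariant function, so $\kappa$ is irreducible. By a \emph{Kirillov model} we mean a unitary representation of $\widetilde{G'}$ on this space that extends $\kappa$. It is irreducible, and by Schur's lemma two equivalent Kirillov models are equal.

\begin{proposition}\label{prop:Kirillov}
Let $\theta$ be a Kirillov model for $\PGL(2,\FF)$ and $\chi$ a unitary character. Suppose that $\theta$ has a smooth vector
$$ \eta(t)=|t|_\FF^{1/2}\chi(t)h(t)\qquad\text{with }h\in C_c^\infty(\FF),\ h(0)\neq0. $$
Then $\theta\simeq\tau_\chi$.
\end{proposition}

\begin{proof}
Put $\omega=\chi|\cdot|_\FF^{-1/2}$. In the non-compact picture, $\tau_{\chi^{-1}}\simeq\tau_\chi$ acts on $L^2(\FF)$ by
$$ (g^{-1}\phi)(s)=\omega\Big(\frac{(g_{11}+g_{12}s)^2}{\det g}\Big)\,\phi\Big(\frac{g_{21}+g_{22}s}{g_{11}+g_{12}s}\Big). $$
Its smooth vectors are the $\phi$ for which both $\phi(s)$ and $\omega(s^2)\phi(1/s)$ are smooth on $\FF$. They include all Schwartz functions. With $\widehat\phi(t)=\int e^{-i\Re(st)}\phi(s)\,ds$, the map $\phi\mapsto|t|_\FF^{1/2}\chi(t)\widehat\phi(t)$ carries this representation to a Kirillov model $\tau\simeq\tau_\chi$. Since $h$ is a Schwartz function, $\eta$ is a smooth vector of $\tau$ as well.

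The elements $H$ and $F$ act in the same way in $\theta$ and $\tau$, with $F$ acting by a non-zero multiple of $t$. Applying $\Omega$ to $\eta$ in both representations and subtracting, we get
$$ \big(d\theta(\Omega)-d\tau(\Omega)\big)\,\frac{\eta}{t}=\mathrm{const}\cdot\big(d\theta(E)\eta-d\tau(E)\eta\big)\in L^2(\FF^\times,d^\times t). $$
But $\|\eta/t\|^2=\int_\FF|h(t)|^2|t|^{-2}dt=\infty$. So the scalars $d\theta(\Omega)$ and $d\tau(\Omega)$ agree. By Fact~\ref{fact:Dual}, either $\theta\simeq\tau$, or $\FF=\RR$ and $\theta\simeq\tau\otimes(\sgn\circ\det)$.

Suppose the latter. Conjugating $\tau\otimes(\sgn\circ\det)$ by multiplication with $\sgn t$ gives a Kirillov model, which must equal $\theta$. So $\sgn\cdot\,\eta$ is smooth for $\tau$. In other words, $\sgn\cdot\,h=\widehat\phi$ for a smooth vector $\phi$. Smoothness of $\omega(s^2)\phi(1/s)$ at $0$ gives
$$ \phi(s)-\phi(-s)=O(s^{-2})\qquad(|s|\to\infty). $$
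On the other hand, Fourier inversion and integration by parts give $\phi(s)=\frac{ih(0)}{\pi s}+O(s^{-2})$. This contradicts $h(0)\neq0$.
\end{proof}

\subsection{The direct integral}

By \eqref{eq:Polar}, sending $f$ to the function $(z,t)\mapsto|t|_\FF^{(\rho+1)/2}f(tz)$ is a unitary isomorphism
\begin{equation}\label{eq:Tensor}
L^2(\calO)\simeq L^2(X)\,\widehat\otimes\,L^2(\FF^\times,d^\times t).
\end{equation}
By \eqref{eq:Action}, $G$ acts on the first factor by translations, and $P'$ acts on the second by $\kappa$.

\begin{theorem}\label{thm:Abstract}
The isomorphism \eqref{eq:Tensor} and the Plancherel decomposition of $X$ give
$$ \Pi|_{G\times\widetilde{G'}}\simeq\int^\oplus_{\widehat G}\pi\boxtimes\theta(\pi)\,d\mu(\pi), $$
where almost every $\theta(\pi)$ is a Kirillov model and hence irreducible.
\end{theorem}

\begin{proof}
By Fact~\ref{fact:Plancherel}, $L^2(X)$ is multiplicity-free. So the right-hand side of \eqref{eq:Tensor} is the direct integral over $\widehat G$ of the spaces $\pi\,\widehat\otimes\,L^2(\FF^\times,d^\times t)$. As $G$ is of type I, the commuting action of $\widetilde{G'}$ decomposes along this integral. By Schur's lemma it acts on the second factor of each fibre, and its restriction to $P'$ is $\kappa$ almost everywhere.
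\end{proof}

\section{The explicit correspondence}\label{sec:Explicit}

We now determine $\theta(\pi)$ for the representations $\pi$ in Fact~\ref{fact:Plancherel}.

\subsection{$V$ non-Euclidean or complex: the continuous spectrum}

\begin{theorem}\label{thm:Continuous}
We have $\theta(\pi_\chi)\simeq\tau_\chi$ for almost every $\chi\in\Lambda$.
\end{theorem}

\begin{proof}
It suffices to consider $\chi$ in a compact subset $\Lambda_0\subseteq\Lambda$. With the split choice, the point $x_0=\frac14y_-\in\calO$ satisfies $\tr x_0=0$ and $\langle x_0,y_+\rangle=1$. Choose non-negative functions $f\in C_c^\infty(\calO)$ and $\psi\in C^\infty(K)$ with $f(x_0)>0$ and $\psi(1)>0$. Take their supports so small that
$$ \langle x,gy_+\rangle\neq0\quad\text{and}\quad\Re j_\chi(\langle x,gy_+\rangle)>0\qquad(x\in\supp f,\ g\in\supp\psi,\ \chi\in\Lambda_0). $$
Then
$$ f_\chi(x)=f(x)\int_Kj_\chi(\langle x,gy_+\rangle)\,\psi(g)\,dg $$
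lies in $C_c^\infty(\calO)$. Its real part is non-negative, and positive at $x_0$. Since $\tr$ is a submersion, the push-forward of $f_\chi(x)\,dx$ under $\tr$ is $h_\chi(t)\,dt$ with $h_\chi\in C_c^\infty(\FF)$ and $\Re h_\chi(0)>0$. By \eqref{eq:Polar},
$$ h_\chi(t)=|t|_\FF^\rho\int_Xf_\chi(tz)\,dz\qquad(t\neq0). $$

By Lemma~\ref{lem:Smooth}, $f$ is a smooth vector of $\Pi$. Almost all components of a smooth vector in a direct integral are smooth \cite{Pen75}. Pairing the first factor with $\psi\in L^2(K)$ is a bounded $G'$-map $\pi_\chi\boxtimes\theta(\pi_\chi)\to\theta(\pi_\chi)$. For almost every $\chi$, it therefore sends the $\chi$-component of $f$ to a smooth vector $\eta_\chi$ of $\theta(\pi_\chi)$.

For $t\neq0$ and $g\in\supp\psi$, formula \eqref{eq:Fourier} applies to the test function $z\mapsto f(tz)$ without regularization. Using $j_\chi(\langle z,y\rangle)=\chi(t)|t|_\FF^{\rho/2}j_\chi(\langle tz,y\rangle)$, we obtain
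$$ \eta_\chi(t)=|t|_\FF^{\frac{\rho+1}{2}}\int_K\int_Xf(tz)\,j_\chi(\langle z,gy_+\rangle)\,\psi(g)\,dz\,dg=|t|_\FF^{1/2}\chi(t)h_\chi(t). $$
Now apply Proposition~\ref{prop:Kirillov}.
\end{proof}

\subsection{$V$ non-Euclidean: the discrete spectrum}

\begin{theorem}\label{thm:Discrete}
If $\ell=k+\frac{rd}{2}\in2\ZZ_{>0}$, then $\theta(A_\frakq(k\beta))\simeq\tau^{\textup{ds}}_\ell$.
\end{theorem}

\begin{proof}
We use the compact choice. Let $C$ be the Casimir element of $\frakg$ for the invariant form in which $iT_0$ has square length $1$. It acts by $k(k+2\rho)$ on $A_\frakq(k\beta)$ and on $\pi_{k\beta}$. We claim that
\begin{equation}\label{eq:Casimir}
d\Pi(\Omega)=d\Pi(C)+\rho^2
\end{equation}
as differential operators on $\RR_+X\simeq\RR_+\times X$.

By Fact~\ref{fact:Model}\,(3), $d\Pi(\Omega)=(2\calE+\rho)^2-4\tr(x)\calB$ has order at most two. It commutes with the actions of $F$ and $H$, that is, with $t$ and $t\partial_t$. So it contains no $t$-derivatives, and its coefficients do not depend on $t$. It is thus a $G$-invariant operator of order at most two on the rank one symmetric space $X$, and hence equals $A\,d\Pi(C)+B$ for constants $A,B$. The operator $\calB$ kills the functions $1$ and $\langle x,y_+\rangle$, because $\tr y_+=0$. They are highest weight vectors of weights $0$ and $2\beta$. Evaluating on them gives
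$$ \rho^2=B,\qquad(2+\rho)^2=A(4+4\rho)+B. $$
So $A=1$, which proves \eqref{eq:Casimir}.

Choose $f\in C_c^\infty(\RR_+X)$ with non-zero projection to $A_\frakq(k\beta)\boxtimes\theta(A_\frakq(k\beta))$. By Lemma~\ref{lem:Smooth} we may apply \eqref{eq:Casimir} to $f$ and then project. It follows that $\Omega$ acts on $\theta(A_\frakq(k\beta))$ by $(k+\rho)^2=(\ell-1)^2$. Fact~\ref{fact:Dual} now gives the result.
\end{proof}

\subsection{$V$ Euclidean}

\begin{theorem}\label{thm:Euclidean}
If $k\in2\ZZ_{\geq0}$ and $\ell=k+\frac{rd}{2}$, then $\theta(\pi_{k\beta})\simeq\tau_\ell^{\textup{hds}}$.
\end{theorem}

\begin{proof}
With the compact choice, put $\varphi(x)=\langle x,y_+\rangle^{k/2}$ and $f=\varphi\,e^{-\tr x}$. By Fact~\ref{fact:Model}\,(1), $f$ is a smooth vector of $\Pi$. It is a non-zero highest weight vector of weight $k\beta$ for $G$, so it lies in $\pi_{k\beta}\boxtimes\theta(\pi_{k\beta})$. Since $y_+^2=0$ and $\tr y_+=0$, we have $\calB\varphi=0$. The product rule then gives
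$$ \calB f=\big(\calB\varphi-2\calE\varphi+(\tr x-\tfrac{rd}{2})\varphi\big)e^{-\tr x}=(\tr x-\ell)f. $$
By Fact~\ref{fact:Model}\,(3), it follows that $i(F-E)f=\ell f$ and $i(E+F)f=(2\tr x-\ell)f=Hf$. So $f$ has weight $\ell$ and is killed by the lowering operator $H-i(E+F)$. Hence the irreducible representation $\theta(\pi_{k\beta})$ has lowest weight $\ell$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmA} and \ref{thmB}]
Theorem~\ref{thmB} follows from Fact~\ref{fact:Plancherel}, Theorems~\ref{thm:Continuous}--\ref{thm:Euclidean} and Remark~\ref{rem:Sign}. The lifts listed there are pairwise inequivalent, since $\Lambda$ never contains both $\chi$ and $\chi^{-1}$. Together with Theorem~\ref{thm:Abstract}, this proves Theorem~\ref{thmA}.
\end{proof}

\section{Examples}\label{sec:Table}

The table contains all the algebras treated here, which are those of \cite{FL26}. In the first three rows $r\geq3$, since the rank two members of these families occur in the last row. There $n\geq3$, and for $\RR^{p,q}$ we require that $p,q\geq2$ and that $p+q=n$ is even. The fourth row gives the pairs of type $F_4\times A_1$ in $E_{7(-25)}$, $E_{7(7)}$ and $E_7(\CC)$.

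\begin{center}
\begin{tabular}{||c c c c c c||}
\hline
$r$ & $d$ & Euclidean & non-Euclidean & complex & $X$ for Euclidean $V$\\
\hline\hline
$r$ & $1$ & $\Sym(r,\RR)$ & -- & $\Sym(r,\CC)$ & $\PP^{r-1}(\RR)$\\
$r$ & $2$ & $\Herm(r,\CC)$ & $M(r,\RR)$ & $M(r,\CC)$ & $\PP^{r-1}(\CC)$\\
$r$ & $4$ & $\Herm(r,\HH)$ & $\Skew(2r,\RR)$ & $\Skew(2r,\CC)$ & $\PP^{r-1}(\HH)$\\
$3$ & $8$ & $\Herm(3,\OO)$ & $\Herm(3,\OO_s)$ & $\Herm(3,\OO)_\CC$ & $\PP^2(\OO)$\\
$2$ & $n-2$ & $\RR^{1,n-1}$ & $\RR^{p,q}$ & $\CC^n$ & $S^{n-2}$\\
\hline
\end{tabular}
\end{center}

\end{document}
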